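\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Time dependent correlations in cloud base height records with an unknown clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time dependent Hurst exponent $H$ of an anti-persistent record is studied when the fluctuations run on an unknown, arbitrarily intermittent clock. Such a clock can give the Detrended Fluctuation Analysis exponent any evolution between $H$ and $1/2$ while $H$ stays constant. We show that $H$ can nevertheless be recovered from ratios of consecutive increments. For $1/4\le H\le 1/2$ we construct a bounded function of this ratio whose mean is exactly zero for every clock. It gives finite-sample confidence sets and, if a fixed fraction of neighboring clock steps are comparable, the optimal error $n^{-1/2}$ in a window of $n$ pairs of increments. The same condition gives a polynomial rate for smaller $H$. For sufficiently small $H$ the rate $n^{-1/2}$ is proved to be impossible, and it is restored by a moment bound on the clock. Sliding windows then separate a diurnal change of anti-persistence from a diurnal change of intermittency.
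\end{abstract}

\maketitle

\section{Introduction}

A cloud base height (CBH) record mixes two kinds of information. One is the tendency of a fluctuation to be reversed by the next one. The other is the uneven pace at which fluctuations occur. Kitova et al.\ \cite{kitova} applied the Detrended Fluctuation Analysis (DFA) \cite{peng} to two days of marine stratocumulus data. They found exponents $\alpha=0.21$ and $0.24$, with local values from $0.17$ to $0.35$ that follow the diurnal cycle. They identified $\alpha$ with the Hurst exponent and proposed fractional Brownian motion (fBm) as a representation. However, their increments are far from Gaussian, and later work found CBH records to be multifractal \cite{ivanova}. The pace is thus a serious candidate for the origin of the variations of $\alpha$.

A standard model of this situation is fBm run on an irregular clock \cite{mfc}. It has been fitted with cascade clocks \cite{mfc} and with gamma clocks \cite{kmp,jarrow}. Finite-sample confidence intervals for $H$ are known for a regular clock \cite{bnp}. Estimators of a constant or time dependent exponent are known for regular sampling of locally fractional processes \cite{bs,mies}, and for irregular but observed sampling times \cite{bb}. The pathwise theory of Cont and Das \cite{cont} uses balanced partitions and assumes that the local variation is comparable to elapsed time. Crossing trees \cite{jones} do not depend on the clock, but they need the crossings of the continuous path. We know of no earlier error bound for a sampled record whose clock is both unobserved and unrestricted in the size of its steps.

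We obtain such bounds here. The main result is Theorem 1, which removes the clock exactly for $H\ge1/4$. Theorems 2--4 describe what happens for smaller $H$, and Theorem 5 treats the diurnal evolution. The work is theoretical, and no records are analyzed.

\section{Marine boundary layer - regimes and clocks}

The boundary layer described in Ref.~\cite{kitova} passes through several coupled and decoupled regimes during a day. Within a regime, unsteady advection and bursts of convection can change the amount of cloud evolution that separates two measurements. We represent both features as follows.

Let $y_0,\dots,y_{2N}$ be the record and $x_i=y_i-y_{i-1}$ its increments. The {\it pair} $j$ is $(x_{2j-1},x_{2j})$. The pairs are divided into consecutive groups of arbitrary lengths, called {\it regimes}. Within a regime,
\begin{equation}
x_i=\sigma\,[B_H(\theta_i)-B_H(\theta_{i-1})],\qquad 0<H\le 1/2, \label{model}
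\end{equation}
where $B_H$ is a standard fBm. Each regime has its own $\sigma>0$, its own $H$ and an independent motion. The regimes, their parameters and the {\it clock steps} $a_i=\theta_i-\theta_{i-1}>0$ are all unknown. Our upper bounds hold for each fixed clock. They therefore also hold conditionally on a random clock independent of the motions, in which case the increments are in general non-Gaussian.

We write $H_j$ for the exponent of pair $j$, and $r_j=a_{2j-1}/a_{2j}$. A {\it window} consists of $n\ge2$ consecutive pairs, numbered $1,\dots,n$. Its extreme exponents are $H_-\le H_+$. The levels of our tests need no condition on the clock. For error bounds we fix $w>0$ and $\Lambda\ge1$ and use the following one.

\medskip\noindent{\bf Condition (C).} {\it At least $wn$ pairs of the window have $1/\Lambda\le r_j\le\Lambda$.}\medskip

No bound is put on the steps, on their moments, or on the relative sizes of different pairs. For a stationary ergodic clock, (C) holds with probability tending to one for suitable $w,\Lambda$. The positive constants $c,C$ below depend only on the fixed parameters of each statement, and never on $n$ or on the clock.

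\section{DFA method and spectral analysis}

In DFA one cuts a window into boxes of $t$ points, subtracts a least-squares line in each box, and forms the mean square residual $F^2(t)$. The exponent is read from $F^2(t)\sim t^{2\alpha}$. It is usually checked against the spectral exponent through $\beta=1+2\alpha$. Neither quantity determines $H$, as a classical subordination argument shows.

\medskip\noindent{\bf Proposition 1.} {\it Give all regimes the same exponent $H<1/2$, and choose any $\alpha_m\in(H,1/2)$ for regime $m$. There is a random clock for which the increments have the same covariance as with a regular clock and exponents $\alpha_m$. In particular, the means of $F^2(t)$ and of the periodogram are the same in the two models, in every window and at every scale.}\medskip

{\it Proof.} In regime $m$ take independent, identically distributed, positive stable steps of index $\nu=H/\alpha_m$. Since $2H<\nu<1$, the moment $\E a_i^{2H}$ is finite. A sum of $t$ steps has the law of $t^{1/\nu}a_i$. Hence $\E(y_{i+t}-y_i)^2=\sigma^2\,\E a_i^{2H}\,t^{2\alpha_m}$ within the regime. Different regimes are uncorrelated. Both $F^2(t)$ and the periodogram of the mean-subtracted record are quadratic forms in the increments. $\square$

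For example, the sequence $\alpha=0.17,\,0.35,\,0.26$ reported for June 18, 1992 \cite{kitova} is compatible, at second order, with any constant $H<0.17$. The clocks just used have infinite mean. They do satisfy (C) in long windows, so they are covered by Theorems 1 and 2.

\section{Data reduction}

We keep one number from each pair,
\begin{equation}
W_j=x_{2j-1}/x_{2j}.
\end{equation}
Scale-free functions of consecutive increments were studied by Bardet and Surgailis \cite{bs}. Their means depend on the clock through $r_j$, and this is the dependence to be removed.

Let $\Cp$ be the upper half-plane. For $z\in\Cp$, let $P_z$ be the Cauchy law with center $\re z$ and width $\im z$. This parametrization is discussed by McCullagh \cite{mccullagh}. If $(x,x')$ is a centered Gaussian pair, regression of $x$ on $x'$ shows that $x/x'$ has law $P_z$, with $\re z=\E xx'/\E x'^2$ and $|z|^2=\E x^2/\E x'^2$. Consequently $|1+z|^2=\E(x+x')^2/\E x'^2$. By Eq.~(\ref{model}), $W_j$ has the parameter $z_{H_j}(r_j)$, where
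\begin{equation}
|z_H(r)|=r^H,\qquad |1+z_H(r)|=(1+r)^H. \label{z}
\end{equation}
As $r$ varies, this point describes the analytic curve
\begin{equation}
\Gamma_H=\{z\in\Cp:\ |1+z|^{1/H}=1+|z|^{1/H}\},
\end{equation}
which joins $0$ to $\infty$. The exponent selects the curve, and the clock selects a point on it.

The density of $P_z$ is the Poisson kernel. Thus $\int\psi\,dP_z$ is the harmonic function of $z$ with boundary values $\psi$. A statistic with mean zero for all clocks is therefore the same thing as a harmonic function on $\Cp$, of Poisson integral form, that vanishes on $\Gamma_H$.

Anti-persistence controls the dependence between the ratios, whatever the clock.

\medskip\noindent{\bf Lemma 1.} {\it Let $\Sigma$ be the covariance matrix of the increments in a window. Let $D$ be either its diagonal or its $2\times2$ block-diagonal part. Then $|\Sigma_{il}|\le\min(\Sigma_{ii},\Sigma_{ll})$ and $\Sigma\le2D$. If $\psi$ takes values in an interval of length $L$, then}
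\begin{equation}
\Prob\Big(\frac1n\sum_j[\psi(W_j)-\E\psi(W_j)]\ge\varepsilon\Big)\le e^{-n\varepsilon^2/L^2}. \label{hoeff}
\end{equation}

{\it Proof.} The function $t^{2H}$ is concave, so $\Sigma_{il}\le0$ for $i\ne l$. It is increasing, so an fBm increment has nonnegative covariance with the increment over any larger interval containing it. Hence the row sums $d_i$ of $\Sigma$ are nonnegative. This gives the first claim, and also
\[
v^T\Sigma v=\sum_{i<l}|\Sigma_{il}|(v_i-v_l)^2+\sum_i d_iv_i^2 .
\]
Passing from $\Sigma$ to $D$ replaces some terms $(v_i-v_l)^2$ by $v_i^2+v_l^2$. Therefore $\Sigma\le2D$.

We now use Theorem 1(i) of Chen, Dafnis and Paouris \cite{cdp}. It implies that, if the covariance of centered jointly Gaussian vectors $X_j$ is at most twice its block-diagonal part, then $\E\prod f_j(X_j)\le\prod(\E f_j(X_j)^2)^{1/2}$ for all measurable $f_j\ge0$. Take $f_j=\exp\{\lambda[\psi(W_j)-\E\psi(W_j)]\}$. Hoeffding's lemma bounds the product by $\exp(n\lambda^2L^2/4)$. Markov's inequality with $\lambda=2\varepsilon/L^2$ gives Eq.~(\ref{hoeff}). $\square$

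The lemma also shows that some condition like (C) is needed. If $\sigma=1$ and $a_i=R^{i/H}$, then $x_i$ has standard deviation $R^i$ and all correlations are at most $1/R$. As $R\to\infty$, different values of $H$ become indistinguishable.

\section{Scaling properties of the ratios}

For a trial exponent $h\le1/2$ put $q=1/(2h)$ and
\begin{equation}
K(z,\omega)=(1+z)^q\,\overline{(1+\omega)^q}-z^q\,\overline{\omega^q}-1,
\end{equation}
with all arguments taken in $[0,\pi]$. Then $K(\omega,z)=\overline{K(z,\omega)}$, and $\Gamma_h=\{K(z,z)=0\}$. At fixed $|z|$, the quantity $K(z,z)$ decreases with $\arg z$. So $\Gamma_h$ divides $\Cp$ into two domains $\Omega_\pm=\{\pm K(z,z)>0\}$, and $\Omega_+$ contains the open first quadrant. On $\Gamma_h$ we have $|1+z|>|z|$, hence $-1/2<\re z\le0$. The last inequality is strict when $q>1$. Finally, Eq.~(\ref{z}) gives
\begin{equation}
K(z_H(r),z_H(r))=(1+r)^{H/h}-r^{H/h}-1 . \label{side}
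\end{equation}
The right side has the sign of $H-h$, and its derivative in $H$ is positive.

\subsection{An exact indicator for $1/4\le H\le1/2$}

A harmonic function vanishing on a curve is odd under Schwarz reflection in that curve, and most curves admit no such function on a large domain \cite{fns}. For $h\ge1/4$, the reflection in $\Gamma_h$ turns out to extend over a whole side.

\medskip\noindent{\bf Lemma 2.} {\it Let $1\le q\le2$. For each $z\in\Omega_-$ there is exactly one $\omega=S(z)\in\Omega_+$ with $K(\omega,z)=0$. The map $S$ is anti-holomorphic, and near $\Gamma_h$ it is the Schwarz reflection in $\Gamma_h$.}\medskip

{\it Proof.} We count zeros of $K(\cdot,z)$ by the argument principle. After division by $(\,\cdot+i)^q$, this function is continuous at infinity, with value $\overline{(1+z)^q-z^q}$.

{\it Step 1. If $z\in\Cp$, then $K(\cdot,z)$ has no zero on $[0,\infty]$.} Put $\varphi_0=\arg z$ and $\varphi_1=\arg(1+z)$, so that $0<q\varphi_1<q\varphi_0<2\pi$. These inequalities give $(1+z)^q\ne1$ and $(1+z)^q\neq z^q$, which settles the two endpoints.

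Suppose that $K(x,z)=0$ with $0<x<\infty$. Then $X=(1+x)^q(1+z)^q$ and $X-1=x^qz^q$ have arguments $q\varphi_1$ and $q\varphi_0$. Subtracting $1$ can increase an argument in $(0,2\pi)$ only if $\im X>0$. Thus $q\varphi_0<\pi$. Equate the imaginary parts and use $|1+z|\sin\varphi_1=|z|\sin\varphi_0$. This gives
\[
\Big(\frac{1+x}{x}\Big)^q=\frac{k(\varphi_0)}{k(\varphi_1)},\qquad k(\varphi)=\frac{\sin q\varphi}{\sin^q\varphi}.
\]
On $(0,\pi/q)$ we have $k'/k=q(\cot q\varphi-\cot\varphi)\le0$. The right side is thus at most $1$, a contradiction.

{\it Step 2. If $z\in\Gamma_h$, then $K(\cdot,z)$ has no zero on the negative axis.} For $-1\le x<0$,
\[
\im K(x,z)=-(1+x)^q|1+z|^q\sin q\varphi_1-|xz|^q\sin q(\pi-\varphi_0).
\]
The bounds on $\re z$ and $q\le2$ put both $q\varphi_1$ and $q(\pi-\varphi_0)$ in $(0,\pi)$. So $\im K(x,z)<0$. The case $x<-1$ reduces to this one through the identity
\[
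K(1/\bar\omega,1/\bar z)=\overline{K(\omega,z)}\big/\big(\overline{\omega^q}\,z^q\big),
\]
because $\Gamma_h$ is invariant under $z\mapsto1/\bar z$.

{\it Step 3. If $z\in\Gamma_h$, the only zero of $K(\cdot,z)$ in $\Cp$ is $z$, and it is simple.} By Steps 1 and 2 there is no boundary zero. The number of zeros is therefore constant on the connected set of pairs $(q,z)$ with $1\le q\le 2$ and $z\in\Gamma_h$. For $q=1$ we have $K(\omega,z)=\omega+\bar z$, so this number is one.

{\it Step 4.} Let $z\in\Omega_-$. The boundary of $\Omega_+$ is $\Gamma_h\cup[0,\infty]$, and $K(\cdot,z)$ has no zero on it. On $[0,\infty]$ this is Step 1. A zero $\omega\in\Gamma_h$ would give $K(z,\omega)=0$, hence $z=\omega$ by Step 3, which is impossible. The number of zeros in $\Omega_+$ is thus constant for $z$ in the connected set $\Omega_-$.

For $z$ near a point of $\Gamma_h$, Step 3 gives a single zero $S(z)$ in $\Cp$. It is anti-holomorphic in $z$ by the implicit function theorem, and $S(z)=z$ on $\Gamma_h$. So $S$ is the local reflection, which exchanges the two sides. The constant number is therefore one. The implicit function theorem now applies throughout $\Omega_-$. $\square$

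On $\Omega_+$, let $u_h$ be the bounded harmonic function equal to $1$ on $(0,\infty)$ and to $0$ on $\Gamma_h$. On $\Omega_-$, put
\begin{equation}
u_h(z)=-u_h(S(z)).
\end{equation}
By the reflection principle, $u_h$ is harmonic on all of $\Cp$. It satisfies $|u_h|\le1$, and it is positive on $\Omega_+$ and negative on $\Omega_-$. Being bounded, it is the Poisson integral of its boundary values $\psi_h$. With Eq.~(\ref{side}) we obtain, {\it for every clock},
\begin{equation}
|\psi_h|\le1,\qquad \operatorname{sgn}\E\,\psi_h(W_j)=\operatorname{sgn}(H_j-h). \label{sign}
\end{equation}
In particular the mean is exactly zero when $H_j=h$. The function $\psi_h$ equals $1$ on positive ratios and lies in $[-1,0]$ on negative ones. For $h=1/2$ it is the sign function. It depends on $h$ alone and can be tabulated once.

Our indicator is
\begin{equation}
T(h)=\frac1n\sum_{j=1}^n\psi_h(W_j),\qquad 1/4\le h\le1/2 .
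\end{equation}
We define $\hat H$ as the limit of a bisection of $[1/4,1/2]$, in which the upper half is kept when $T>0$ at the midpoint and the lower half otherwise.

\medskip\noindent{\bf Theorem 1.} {\it (a) For every clock, $\Prob(T(h)\ge\varepsilon)\le e^{-n\varepsilon^2/4}$ if $H_+\le h$, and $\Prob(T(h)\le-\varepsilon)\le e^{-n\varepsilon^2/4}$ if $H_-\ge h$. Hence, if the window has a single exponent $H\in[1/4,1/2]$, the set
\begin{equation}
I=\Big\{h:\ |T(h)|<2\sqrt{\ln(2/\delta)/n}\Big\} \label{ci}
\end{equation}
contains $H$ with probability at least $1-\delta$.

(b) If in addition (C) holds, the mean length of $I$ is at most $C\sqrt{\ln(2/\delta)/n}$.

(c) If (C) holds and $[H_-,H_+]\subset[1/4,1/2]$, then for all $\eta>0$,}
\[
\Prob\big(\operatorname{dist}(\hat H,[H_-,H_+])>\eta\big)\le Ce^{-cn\eta^2}.
\]

{\it Proof.} Part (a) follows from Eq.~(\ref{sign}) and Lemma 1 with $L=2$. For the other parts we first show that
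\begin{equation}
\frac{u_h(z_H(r))}{H-h}\ge c\qquad(H\ne h\text{ in }[1/4,1/2],\ \ 1/\Lambda\le r\le\Lambda). \label{signal}
\end{equation}
The maximum principle gives $u_h\ge1-(2/\pi)\arg z$ in the first quadrant. As $h'\to h$, any locally uniform limit of the bounded family $u_{h'}$ thus tends to $1$ on $(0,\infty)$. It also vanishes on $\Gamma_h$, so it equals $u_h$. Hence $u_h$ and $\nabla u_h$ are continuous in $h$.

It follows that the quotient in Eq.~(\ref{signal}) extends continuously to $H=h$, with value $\nabla u_h\cdot\partial_Hz_H(r)$. This value is nonzero. Indeed, $\nabla u_h$ is a nonzero normal to $\Gamma_h$ by Hopf's lemma, and $\partial_Hz_H$ is transversal to $\Gamma_h$ by Eq.~(\ref{side}). The quotient is positive for $H\ne h$, so compactness proves Eq.~(\ref{signal}).

By (C) and Eqs.~(\ref{sign}) and (\ref{signal}), $\E T(h)\le-c(h-H_+)$ for $h\ge H_+$, and $\E T(h)\ge c(H_--h)$ for $h\le H_-$. In case (b), Lemma 1 then gives $\Prob(h\in I)\le e^{-cn(h-H)^2}$ whenever $|h-H|\ge C\sqrt{\ln(2/\delta)/n}$. Integration over $h$ proves (b).

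For (c) we may assume $n^{-1/2}\le\eta\le1/4$. Stop the bisection at a mesh between $\eta/4$ and $\eta/2$. If $\hat H>H_++\eta$, the left endpoint of the current interval is a grid point $h>H_++\eta/2$ at which $T(h)>0$. By Lemma 1 this has probability at most $\sum_{m\ge2}e^{-cn(m\eta)^2}\le Ce^{-cn\eta^2}$. The other side is symmetric. $\square$

The order $n^{-1/2}$ is already the best possible for a known regular clock and an unknown amplitude \cite{ci}. For $H\ge1/4$, ignorance of the clock thus costs at most a constant factor.

\subsection{Stronger anti-persistence}

Much of the range reported in Ref.~\cite{kitova} lies below $1/4$. There we use the whole distribution of the ratios. Fix $H_0>0$. For a probability measure $\mu$ on $\Gamma_h$, put $P_\mu=\int P_z\,d\mu(z)$, and let ${\cal M}_h$ be the set of these mixtures. Let $d$ denote the maximal distance between distribution functions.

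\medskip\noindent{\bf Lemma 3.} {\it There are $\kappa,C>0$, depending only on $H_0,w,\Lambda$, with the following property. Let $H,h\in[H_0,1/2]$. Let $\mu$ on $\Gamma_H$ give mass at least $w$ to the arc $1/\Lambda\le r\le\Lambda$, and let $\mu'$ be any probability measure on $\Gamma_h$. Then $|H-h|\le C\,d(P_\mu,P_{\mu'})^\kappa$.}\medskip

{\it Proof.} Put $\varepsilon=d(P_\mu,P_{\mu'})$. We use the coordinate $\zeta=\ln z$, in which $\Cp$ is the strip $0<\im\zeta<\pi$. With $s=\ln r$, Eq.~(\ref{z}) becomes
\[
\zeta_h(s)=hs+i\pi/2+ig_h(s),\qquad g_h=-\arcsin\rho_h,\qquad \rho_h(s)=\tfrac12\big(2\cosh\tfrac s2\big)^{2h}-\cosh hs .
\]
The function $\rho_h$ is even and holomorphic for $|\im s|<\pi$. It is $O(e^{-H_0|\re s|})$ for $|\im s|\le1$, and $|\rho_h|\le1/2$ on the real axis. So there is a $\tau>0$, independent of $h$, such that on the strip $|\im s|<\tau$ the function $g_h$ is holomorphic and exponentially decaying, $\zeta_h'$ is bounded, and $\re\zeta_h'\ge h/2$. Therefore $\zeta_h$ is one-to-one on this strip. Call its inverse $s_h$.

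The curve $\Gamma_h$ is the uniformly Lipschitz graph $\im\zeta=Y_h(\re\zeta)$, where $Y_h(t)=\pi/2+g_h(t/h)$. The decay of $g_h'$ and $\partial_hg_h$ makes $Y_h(t)$ Lipschitz in $h$, uniformly in $t$. By Koebe's quarter theorem, $s_h$ is defined on a tube $|\im\zeta-Y_h(\re\zeta)|<3b$, with $b>0$ independent of $h$. Choose $\eta_0>0$ so that $\Gamma_H$ lies in the tube of half-width $b$ whenever $|H-h|\le\eta_0$.

{\it Near curves: $0<|H-h|\le\eta_0$.} On the tube,
\begin{equation}
h\im s_h(\zeta)=\im\zeta-\pi/2-\re\Phi(\zeta),\qquad\Phi=g_h\circ s_h . \label{straight}
\end{equation}
The left side vanishes exactly on $\Gamma_h$. It has a constant sign on $\Gamma_H$, which lies on one side of $\Gamma_h$. Since $\zeta_h'$ is bounded, $|\im s_h(\zeta)|\ge c\operatorname{dist}(\zeta,\Gamma_h)$. By Eq.~(\ref{side}), this distance is at least $c|H-h|$ on the arc $1/\Lambda\le r\le\Lambda$. Thus the integral of the left side against $\mu-\mu'$ has modulus at least $c|H-h|$.

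On the right side, $\int\im\zeta\,d\mu=\pi P_\mu((-\infty,0))$. The first two terms therefore contribute at most $\pi\varepsilon$. To treat $\Phi$, put
\[
G(\xi)=\int\frac{d(\mu-\mu')(\zeta)}{\xi-\zeta}.
\]
If $|\im\xi-\pi/2|\ge\pi/2+1$, the Poisson formula gives $G(\xi)=\int(\xi-\ln x)^{-1}d(P_\mu-P_{\mu'})(x)$. The integrand has total variation at most $2\pi$, so $|G(\xi)|\le2\pi\varepsilon$ in this region.

Consider the two contours $\im\xi=Y_h(\re\xi)\pm2b$. Each of their points is joined to the interior of that region by a vertical segment of bounded length. The segment stays at a fixed distance from the supports of $\mu$ and $\mu'$, so $G$ is holomorphic and uniformly bounded near it. A bounded number of applications of Hadamard's three-circle theorem gives $|G|\le C\varepsilon^\kappa$ on the contours, with $0<\kappa\le1$. Since $\Phi$ decays exponentially, Cauchy's formula yields
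\[
\Big|\int\Phi\,d(\mu-\mu')\Big|=\frac1{2\pi}\Big|\oint\Phi(\xi)G(\xi)\,d\xi\Big|\le C\varepsilon^\kappa .
\]
With Eq.~(\ref{straight}), this proves the lemma for near curves.

{\it Distant curves: $|H-h|\ge\eta_0$.} It suffices to bound $\varepsilon$ from below. Otherwise there is a sequence with $\varepsilon\to0$. Map $\Cp$ onto the disc, and pass to a subsequence along which $H,h,\mu,\mu'$ converge. The limiting measures live on the closed arcs $\overline{\Gamma}_H$ and $\overline{\Gamma}_h$, which together form a Jordan curve.

A harmonic polynomial has bounded variation on the circle. By the Poisson formula, it therefore has the same integral under both limiting measures. By Walsh's theorem \cite{walsh}, harmonic polynomials are uniformly dense in the continuous functions on a Jordan curve. Hence $\mu=\mu'$ in the limit. But $\mu$ gives mass at least $w$ to a compact arc disjoint from $\overline\Gamma_h$, a contradiction. $\square$

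Let $P_n$ be the empirical law of the $W_j$. Let $\tilde H$ minimize $d(P_n,{\cal M}_h)$ over $[H_0,1/2]$, to within $1/n$.

\medskip\noindent{\bf Theorem 2.} {\it For every clock and a single exponent $H$, the set of $h$ with
\[
d(P_n,{\cal M}_h)\le\sqrt{\ln(2n/\delta)/n}+1/n
\]
contains $H$ with probability at least $1-\delta$. If (C) holds and $H_-\ge H_0$, then with probability at least $1-\delta$,
\[
|\tilde H-H_-|\le C\Big(H_+-H_-+\sqrt{\ln(2n/\delta)/n}\Big)^\kappa ,
\]
where $\kappa>0$ depends only on $H_0,w,\Lambda$.}\medskip

{\it Proof.} Let $\bar P$ be the average of the laws of the $W_j$. Apply Lemma 1, with $L=1$, at the $n-1$ quantiles of $\bar P$ of orders $m/n$. This gives $\Prob(d(P_n,\bar P)>\varepsilon+1/n)\le2ne^{-n\varepsilon^2}$. For a single exponent $\bar P\in{\cal M}_H$, and the first claim follows.

In general, move each $z_{H_j}(r_j)$ to $\Gamma_{H_-}$, keeping its modulus. Its argument, and hence its Cauchy distribution function, changes by at most $C(H_+-H_-)$. The resulting measure $\mu$ satisfies the hypothesis of Lemma 3, with $\Lambda^{1/(2H_0)}$ in place of $\Lambda$. By the definition of $\tilde H$, we have $d(P_\mu,{\cal M}_{\tilde H})\le2d(P_n,P_\mu)+1/n$. Lemma 3 completes the proof. $\square$

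\subsection{Loss of the rate $n^{-1/2}$}

Theorem 1 cannot be extended to all exponents, by any method.

\medskip\noindent{\bf Lemma 4.} {\it There is $H_1>0$ such that, for $h<H_1$, every harmonic function on $\Cp$ that vanishes on $\Gamma_h$ is zero.}\medskip

{\it Proof.} Put $z=e^{2\pi i/3}+\xi/q$ and $\omega=e^{2\pi i/3}+\upsilon/q$. As $q\to\infty$, $K(z,\omega)$ converges locally uniformly to
\[
E=e^A-e^B-1,\qquad A=\xi e^{-i\pi/3}+\bar\upsilon e^{i\pi/3},\qquad B=\xi e^{-2i\pi/3}+\bar\upsilon e^{2i\pi/3}.
\]
Here $(A,B)$ are linear coordinates in $(\xi,\bar\upsilon)$, and $A-B=\xi+\bar\upsilon$. The complex curve $X=\{E=0\}$ is smooth. It is also connected. Indeed, it covers the plane of $e^A$ with $0$ and $1$ removed, and loops around these two points shift $A$ and $B$ independently by $2\pi i$.

Fix $\xi$ and consider the three rays $\upsilon=-\xi+t\epsilon$, $t>0$, with $\epsilon=e^{-i\pi/6}$, $e^{7i\pi/6}$ and $i$. On these rays, respectively, $A$, $B$ and $A-B$ are purely imaginary and move at unit speed. In bounded neighborhoods of the rays we have, respectively,
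\[
E=e^A-1+o(1),\qquad E=-e^B-1+o(1),\qquad e^{-B}E=e^{A-B}-1+o(1).
\]
The errors are $O(e^{-\sqrt3\,t/2})$, uniformly in $\xi$. By Rouch\'e's theorem, every point of these rays with $t$ large is within $\pi+1$ of a zero of $E$.

If $|\xi|=R$, one of the directions $\epsilon$ makes an angle at most $\pi/3$ with $\xi$. For this direction and $t=R/2$, we have $|-\xi+t\epsilon|\le\sqrt3R/2$. So we can fix a large $R$ such that each $\xi$ with $|\xi|=R$ has a partner $\upsilon$ on $X$ with $|\upsilon|<R-1$.

The part of $X$ in the bidisc $|\xi|,|\upsilon|\le R$ lies in a connected, relatively compact, open piece of $X$. For large $q$, the zeros of $K$ near this piece form a graph over it. This graph is a connected complex curve $X_q$, which contains all zeros of $K$ in the bidisc. By Hurwitz's theorem, each $\xi$ with $|\xi|=R$ still has a partner on $X_q$ with $|\upsilon|<R$. Moreover $X_q$ contains an arc of points $z=\omega\in\Gamma_h$, because on the diagonal $E$ changes sign between $\xi=0$ and $\xi=R/2$.

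Now let $u=\im\Phi$ vanish on $\Gamma_h$, with $\Phi$ holomorphic on $\Cp$. The function $\Phi(z)-\overline{\Phi(\omega)}$ is holomorphic on $X_q$ and vanishes on that arc. It therefore vanishes on $X_q$, and $|u(z)|=|u(\omega)|$ there. Every value of $|u|$ on the circle $|\xi|=R$ is thus also taken inside the circle. By the maximum principle $u$ is constant, and so it is zero. $\square$

\medskip\noindent{\bf Theorem 3.} {\it Let $H<H_1$, $\Lambda>1$ and $\ell>0$. For all large $n$ there are two single-regime models, with exponents $H$ and $H+\ell/\sqrt n$, whose records are within $1/4$ in total variation. Their random clocks satisfy (C) with $w=1$. Hence no estimator attains the rate $n^{-1/2}$ near $H$ uniformly under (C).}\medskip

{\it Proof.} We follow the zero-information argument of semiparametric statistics \cite{chamberlain}. Let $\mu$ be uniform on $|s|\le\ln\Lambda$. Let $p_s$ be the density of $P_{z_H(e^s)}$, and put $p=\int p_s\,d\mu$. These densities are comparable to $(1+x^2)^{-1}$. Their first two derivatives in $H$ are bounded by a multiple of it. We use the norm $\|f\|^2=\int f^2(1+x^2)\,dx$.

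The functions $\int p_s\,v(s)\,d\mu$, with $v$ bounded, are dense for this norm. Indeed, if $\psi$ in the dual space annihilates them, its Poisson integral vanishes on an arc of $\Gamma_H$. By analyticity it vanishes on $\Gamma_H$, and Lemma 4 gives $\psi=0$.

Given $\varepsilon>0$, choose a bounded $v$ with $\|\partial_Hp+\int p_sv\,d\mu\|\le\varepsilon$. Integration in $x$ gives $|\int v\,d\mu|\le\sqrt\pi\,\varepsilon$. We may thus center $v$, at the cost of replacing $\varepsilon$ by $C\varepsilon$. Put $\eta=\ell/\sqrt n$. Let $p'$ be the mixture with exponent $H+\eta$ and mixing law $(1+\eta v)\mu$. Then $\|p'-p\|\le C\varepsilon\eta+O(\eta^2)$. The $\chi^2$ divergence between samples of size $n$ from $p'$ and $p$ is at most $\exp(C\ell^2\varepsilon^2+o(1))-1$. For small $\varepsilon$ and large $n$, their total variation distance is below $1/8$.

It remains to realize these samples by clocks. In each model take $\sigma=1$, and let $H'$ be its exponent. Draw the $s_j$ independently from its mixing law, and independent $U_j$ uniformly from $[-R,R]$. Put $a_{2j}=e^{U_j/H'}$ and $a_{2j-1}=e^{s_j}a_{2j}$. By Lemma 1, correlations between pairs $j$ and $l$ are at most $Ce^{-|U_j-U_l|}$.

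Let $R\to\infty$ at fixed $n$. In total variation, the pairs become independent. Each $\ln|x_{2j}|$ becomes uniform on $[-R,R]$ and independent of $W_j$, and the sign of $x_{2j}$ is an independent fair sign. Only the ratios then distinguish the two models, which proves the bound $1/4$. $\square$

\subsection{Clocks with bounded moments}

The last construction uses steps of extremely different sizes. A moment bound restores the rate $n^{-1/2}$ for all $H$. Here we use the known fact that the $1/H$-th absolute moment of an increment is proportional to elapsed clock time \cite{mfc}. Solving for the order of a power variation is also the approach of Ref.~\cite{cont}. What we add is an error bound that is uniform in the clock. Put
\[
V(p)=\frac1n\sum_j\big(|x_{2j-1}+x_{2j}|^p-|x_{2j-1}|^p-|x_{2j}|^p\big).
\]
Find the first integer $p\ge3$ with $V(p)\ge0$. Bisect $[p-1,p]$, keeping the upper half when $V<0$ at the midpoint. Let $\check H$ be the reciprocal of the limit, or $0$ if there is no such integer.

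\medskip\noindent{\bf Theorem 4.} {\it Let the window lie in one regime, with $H\in[H_0,1/2]$. Suppose that, in some unit of clock time, $\sum_i a_i^4\le Mn$ and at least $wn$ pairs have both steps at least $1$. Then $\Prob(|\check H-H|>\eta)\le C/(n\eta^2)$.}\medskip

{\it Proof.} The sign of $V$ does not depend on $\sigma$, so we take $\sigma=1$. Let $2\le p\le1/H+2$, and put $k=pH\le2$. A pair with steps $a,a'$ contributes $m_p[(a+a')^k-a^k-a'^k]$ to $n\E V$, where $m_p\ge1$ is the $p$-th absolute moment of a standard normal variable. The bracket has the sign of $k-1$, and its modulus increases with $a$ and $a'$. For $a,a'\ge1$ this modulus is at least $|2^k-2|\ge|k-1|$. Thus $\E V(p)$ has the sign of $p-1/H$, and modulus at least $wH_0|p-1/H|$.

The Gaussian Poincar\'e inequality and Lemma 1 give
\[
\operatorname{Var}V(p)\le2\sum_ia_i^{2H}\,\E(\partial_iV)^2\le\frac C{n^2}\sum_j(a_{2j-1}+a_{2j})^{2k}\le\frac Cn .
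\]
It suffices to take $\eta=2^{-m}\le1$. Consider the multiples of $\eta$ in $[2,1/H+2]$ at distance at least $\eta$ from $1/H$. By Chebyshev's inequality, $V$ has the correct sign at all of them, except with probability $\sum_{l\ge1}C/(nl^2\eta^2)$. On this event the search stops below $1/H+2$, and the bisection ends within $2\eta$ of $1/H$. Hence $|\check H-H|\le\eta$. $\square$

\section{Time correlation analysis}

We now slide the window along a record of $N$ pairs. Each pair receives the estimate from a window that contains it. Fix $L>0$ and $0<\gamma\le1$, and put
\[
n=\big\lceil(N^{2\gamma}\ln N)^{1/(2\gamma+1)}\big\rceil,\qquad\eta_N=(\ln N/N)^{\gamma/(2\gamma+1)} .
\]

\medskip\noindent{\bf Theorem 5.} {\it Let $N$ be large. Suppose that every window satisfies (C) and $H_+-H_-\le L(n/N)^\gamma$. If all $H_j\in[1/4,1/2]$, then
\[
\max_j|\hat H_j-H_j|\le C\eta_N
\]
with probability at least $1-1/N$. No estimator has a smaller order of error on this class. If only $H_j\ge H_0$ is known, then $\max_j|\tilde H_j-H_j|\le C\eta_N^\kappa$ with the same probability.}\medskip

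{\it Proof.} Both $(n/N)^\gamma$ and $\sqrt{\ln N/n}$ are of order $\eta_N$. Apply Theorem 1(c), or Theorem 2, with failure probability $N^{-2}$ in each window. A union bound gives the two upper bounds.

For the lower bound, let each pair be a regime with unit steps and $\sigma=1$. The pairs are independent, with correlations $2^{2H_j-1}-1$. Add to the constant $3/8$ one of $\lfloor N/n\rfloor$ disjoint triangular bumps, of width $n$ and height $c(n/N)^\gamma$. For small $c$ all these models belong to the class. Their mutual Kullback--Leibler divergences are at most $Cc^2n(n/N)^{2\gamma}\le C'c^2\ln N$. The logarithm of their number is of order $\ln N$. For small $c$, Fano's inequality shows that every estimator errs by half the bump height with probability bounded away from zero. $\square$

A diurnal change can also be tested without (C). Choose a night window, a day window and a value $h\in[1/4,1/2]$ in advance. Declare a change if $T(h)\le-\varepsilon$ in the first window and $T(h)\ge\varepsilon$ in the second. A common exponent $H\in(0,1/2]$ is either at least $h$ or at most $h$. By Theorem 1(a), the false alarm probability is thus at most $e^{-n\varepsilon^2/4}$, however the clock and the amplitude vary. Below $1/4$, one can instead declare a change when the two confidence sets of Theorem 2 are disjoint. The level is then $2\delta$. Proposition 1 shows that a change of $\alpha$ carries no such guarantee.

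These bounds are conservative. A 7~h window sampled every 30~s contains $420$ pairs, and the threshold in Eq.~(\ref{ci}) is then about $0.19$ for $\delta=0.05$. Narrow confidence sets need faster sampling or the pooling of many days.

\section{Conclusions}

The local DFA exponent combines anti-persistence with the intermittency of the clock. Ratios of consecutive increments separate the two. For $H\ge1/4$ the separation is exact at every sample size, and the optimal rates are attained for both constant and time dependent exponents. For smaller $H$ the exponent is still recovered at a polynomial rate. The rate $n^{-1/2}$ holds there under a moment bound on the clock, and it fails without one when $H$ is small enough.

Two mathematical questions remain open. The rate $n^{-1/2}$ is proved impossible only below an unspecified $H_1\le1/4$, and we have not determined the best exponent $\kappa$. The model also has limits. The clock is independent of the motion, and instrumental noise and the 15~m resolution of the ceilometer are not included. In particular, we do not decide whether the diurnal variations found in Ref.~\cite{kitova} come from $H$ or from the clock. The results show that, within this model, a sufficiently long record can decide it.

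\end{document}
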